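\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof of the Decomposition of TQFT's]{A Short Proof of the\\ Direct Sum Decomposition of TQFT's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Sawin's theorem that a topological quantum
field theory, unitary or not, decomposes as a direct sum exactly as the
Frobenius algebra of the sphere does. The algebra axioms, the
decomposition and its orthogonality are all read off from one geometric
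fact: a ball can be moved freely in a connected cobordism.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Saw95}, Sawin proves that the direct sum decompositions of a
topological quantum field theory, or TQFT, correspond to those of the
commutative Frobenius algebra $A$ attached to the sphere, and likewise
for unitary theories and $C^*$-Frobenius algebras. He deduces that every
unitary TQFT is a sum of theories with $\dim A=1$, which Durhuus and
Jonsson \cite{DJ94} had shown in two dimensions. The theorem has become
a standard first reduction \cite{Juh18,Reu20}. Reutter and
Schommer-Pries \cite[Lemma 5.6]{RS22}, following Sawin, extend the
splitting to tangential structures and super vector spaces.

Sawin obtains the summands by inserting idempotents of $A$ into
punctures. His proof uses throughout that the position of a puncture is
immaterial, and it calls on six further identities between cobordisms.
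Four give associativity, commutativity, nondegeneracy and the module
axiom. A fifth merges two punctures, and gives the gluing axiom for the
summands. A sixth turns an incoming puncture into an outgoing one, and
matches adjoints with an involution built from the pairing.

In this paper we show that the first fact is enough, and none of the six
has to be checked. That fact lets an element of $A$ slide from any
boundary component of a connected cobordism to any other. Sliding
through a punctured cylinder gives the algebra and module axioms in one
line. Sliding an idempotent shows that each connected cobordism has a
block diagonal operator, and the blocks then glue correctly by the
computation that is needed anyway to define a direct sum. Sliding
through the reversed punctured cylinder shows that in a unitary theory
$A$ acts by normal operators, so the blocks are orthogonal without any
appeal to an involution.

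The action of $A$ and the formula for the summands are Sawin's, and the
algebra itself goes back to Dijkgraaf \cite{Dij89}. That a local
operator can be moved is a commonplace of the subject. We get
nondegeneracy from the $A$-linearity of the coproduct, as in Abrams
\cite{Abr96}. Simultaneous diagonalization is used in \cite{DJ94}, and
Poinsot \cite{Poi20} replaces $C^*$-arguments by normality for an
abstract Frobenius algebra acting on itself. Our contribution is to
derive the whole theorem from sliding.

Three sections follow. Section 2 fixes definitions and checks that
direct sums make sense. Section 3 proves the theorem and its two
corollaries. Section 4 collects some remarks.

\section{TQFT's and Their Direct Sums}

Fix a field $\FF$ and a dimension $d\ge2$. Manifolds are smooth, compact
and oriented, and connected manifolds are nonempty. A cobordism
$M:\Sigma\to\Gamma$ between closed $(d-1)$-manifolds is a $d$-manifold
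whose boundary is identified with $\Sigma^*\sqcup\Gamma$, taken up to
oriented diffeomorphism respecting the identification. The star reverses
orientation, so that $M^*:\Gamma\to\Sigma$. We write $NM$ for $M$
followed by $N$, and call the components of $M$ and of $N$ the
\emph{pieces} of this composite.

\begin{definition}[\cite{Ati88}]
A \emph{TQFT} is a symmetric monoidal functor $\Z$ from cobordisms to
finite-dimensional vector spaces over $\FF$. A \emph{unitary} TQFT takes
values in finite-dimensional complex Hilbert spaces, with their usual
tensor product, and satisfies $\Z(M^*)=\Z(M)^*$.
\end{definition}

Equivalently, one specifies $\Z$ on connected objects and connected
cobordisms and extends it by taking tensor products over components. The
axioms are then that $\Z(\Sigma\times I)=\id$ for connected $\Sigma$,
and that $\Z(NM)=\Z(N)\Z(M)$ whenever $NM$ is connected.

Suppose that a space $V(\Sigma)=V_1(\Sigma)\oplus V_2(\Sigma)$ is given
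for each connected $\Sigma$, with inclusions $\iota_i$ and projections
$\pi_i$. Extend $V$, $V_i$, $\iota_i$ and $\pi_i$ to all $\Sigma$ by
tensor products. On the empty manifold $\iota_i=\pi_i=\id_\FF$. For maps
$f_i:V_i(\Sigma)\to V_i(\Gamma)$ put
\[
f_1\oplus f_2=\iota_1f_1\pi_1+\iota_2f_2\pi_2:V(\Sigma)\to V(\Gamma).
\]
Such maps compose blockwise. That is, let $NM$ be connected, give each
piece $C$ a map $f(C)=f_1(C)\oplus f_2(C)$, and extend $f$ and $f_i$ to
$M$ and $N$ by tensor products. Then
\begin{equation}\label{eq:block}
f(N)f(M)=f_1(N)f_1(M)\oplus f_2(N)f_2(M).
\end{equation}
Indeed, the left side is a sum over the ways of choosing an index for
each piece. If two pieces that are glued together have indices $i\ne j$,
the term contains $\pi_j\iota_i=0$. Since $NM$ is connected, only the
two constant choices remain.

\begin{definition}[\cite{DJ94}]
The \emph{direct sum} $\Z_1\oplus\Z_2$ of two TQFT's takes the value
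$\Z_1(\Sigma)\oplus\Z_2(\Sigma)$ on connected $\Sigma$ and
$\Z_1(M)\oplus\Z_2(M)$ on connected $M$.
\end{definition}

By \eqref{eq:block} this is a TQFT. For unitary theories we take
orthogonal sums, so that $\pi_i=\iota_i^*$ and the result is unitary.

\section{The Sphere Algebra and the Decomposition Theorem}

A \emph{Frobenius algebra} is a finite-dimensional unital algebra with a
linear functional $\mu$ for which the pairing $\mu(ab)$ is
nondegenerate. It is a \emph{$C^*$-Frobenius algebra} if it is also a
$C^*$-algebra and $\mu(a^*a)>0$ for $a\neq0$. In a direct sum, products
and involutions are taken componentwise and the functionals are added.

Let $\Z$ be a TQFT, let $S=S^{d-1}$, and let $D:\emptyset\to S$ be the
closed unit ball. Put
\[
A=\Z(S),\qquad 1=\Z(D)\in A,\qquad \mu=\Z(D^*):A\to\FF .
\]
Our one topological input is the disc theorem
\cite[Chapter 8, Theorem 3.1]{Hir76}: two orientation-preserving
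embeddings of $D$ in the interior of a connected oriented $d$-manifold
differ by an ambient isotopy that fixes a neighborhood of the boundary.
Thus, if $M:\Sigma\to\Gamma$ is connected, deleting the interior of such
a ball gives a cobordism $M^\circ:S\sqcup\Sigma\to\Gamma$ that does not
depend on the ball. It is connected because $d\ge2$. For $a\in A$ define
\[
\Z(M;a)=\Z(M^\circ)(a\otimes-):\Z(\Sigma)\to\Z(\Gamma).
\]
This is linear in $a$, and putting the ball back shows that
$\Z(M;1)=\Z(M)$. For connected $\Sigma$ write
\[
L_a=\Z(\Sigma\times I;a),\qquad ax=L_ax\quad\text{for }x\in\Z(\Sigma).
\]
When $\Sigma=S$ this is the usual product on $A$, since
$(S\times I)^\circ$ is a ball with two holes.

\begin{lemma}[Sliding]\label{lem:slide}
Let $a\in A$.
\begin{enumerate}
\item[(i)] If $NM$ is connected and $C$ is any one of its pieces, then
$\Z(NM;a)$ is $\Z(N)\Z(M)$ with the factor $\Z(C)$ replaced by
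$\Z(C;a)$.
\item[(ii)] If $M$ is connected, then $\Z(M;a)$ is $\Z(M)$ composed with
$L_a$ on the tensor factor of any one boundary component, incoming or
outgoing.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the ball inside $C$. For (ii), compose $M$ with an
identity cobordism and apply (i), with $C$ the cylinder on the chosen
component.
\end{proof}

\begin{proposition}\label{pr:algebra}
The pair $(A,\mu)$ is a commutative Frobenius algebra, and $\Z(\Sigma)$
is an $A$-module for every connected $\Sigma$. If $\Z$ is unitary, then
every $L_a$ is normal, and $A\cong\CC^n$ is a $C^*$-Frobenius algebra
with $\mu(a^*b)=\ip{a,b}$.
\end{proposition}

\begin{proof}
Let $T=(\Sigma\times I)^\circ$, so that $\Z(T)(b\otimes x)=bx$, and let
$\delta=\Z(T^*):\Z(\Sigma)\to A\otimes\Z(\Sigma)$. Each of $T$ and $T^*$
is connected with three boundary components, and for them
Lemma~\ref{lem:slide}(ii) reads
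\begin{gather}
(ab)x=b(ax)=a(bx),\label{eq:T}\\
\delta L_a=(L_a\otimes\id)\delta=(\id\otimes L_a)\delta.\label{eq:Tstar}
\end{gather}
We have $L_1=\id$, and $a1=\Z(D;a)=a$ because $D^\circ=S\times I$. So
\eqref{eq:T} gives associativity, the module axiom and, with $x=1$,
commutativity. Putting the ball back in $T^*$ gives
$(\mu\otimes\id)\delta=\id$, so by \eqref{eq:Tstar}
\[
a=(\mu\otimes\id)\delta(L_a1)=(\mu L_a\otimes\id)\delta(1).
\]
Hence $\mu L_a=0$ forces $a=0$, which is nondegeneracy.

Let $\Z$ be unitary, with inner products linear in the second variable.
Then $L_b^*=(\ip{b,-}\otimes\id)\delta$, and this commutes with $L_a$ by
\eqref{eq:Tstar}. So the $L_a$ are commuting normal operators. On $A$
they are therefore diagonal in a common orthonormal basis. As $L_a1=a$,
they form a space of dimension $n=\dim A$, so $a\mapsto L_a$ identifies
$A$ with the $C^*$-algebra of all diagonal matrices. Finally
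$\mu=\Z(D)^*=\ip{1,-}$, so $\mu(a^*b)=\ip{1,L_a^*b}=\ip{a,b}$.
\end{proof}

The last formula determines the involution, which is thus the one used
in \cite{Saw95}. As there, $\Z$ is said to be \emph{based on} $A$.

\begin{theorem}[Sawin]\label{th:main}
Let $\Z$ be a TQFT based on $A$.
\begin{enumerate}
\item[(a)] If $A=A_1\oplus A_2$ as a Frobenius algebra, then
$\Z=\Z_1\oplus\Z_2$ for TQFT's $\Z_i$ based on $A_i$.
\item[(b)] If $\Z=\Z_1\oplus\Z_2$, then $A=\Z_1(S)\oplus\Z_2(S)$ as a
Frobenius algebra.
\item[(c)] Both statements hold for unitary TQFT's and $C^*$-Frobenius
algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $p_i$ be the unit of $A_i$. For connected $\Sigma$ put
$\Z_i(\Sigma)=p_i\Z(\Sigma)$, so that
$\Z(\Sigma)=\Z_1(\Sigma)\oplus\Z_2(\Sigma)$ and $\iota_i\pi_i=L_{p_i}$.
For connected $M$ put
\[
\Z_i(M)=\pi_i\,\Z(M;p_i)\,\iota_i .
\]
Since $L_{p_i}$ is idempotent, Lemma~\ref{lem:slide}(ii) shows that
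composing $\Z(M;p_i)$ with $L_{p_i}$ at a boundary component leaves it
unchanged. Doing so at every boundary component gives
$\Z(M;p_i)=\iota_i\Z_i(M)\pi_i$. Hence
\[
\Z(M)=\Z(M;p_1)+\Z(M;p_2)=\Z_1(M)\oplus\Z_2(M).
\]

Clearly $\Z_i(\Sigma\times I)=\id$. Let $NM$ be connected. By
Lemma~\ref{lem:slide}(i), $\Z(NM;p_1)$ is the composite in which one
piece $C$ carries $\Z_1(C)\oplus0$ and every other piece $C'$ carries
$\Z_1(C')\oplus\Z_2(C')$. By \eqref{eq:block} this is
$\Z_1(N)\Z_1(M)\oplus0$. So $\Z_1(NM)=\Z_1(N)\Z_1(M)$, and likewise for
$\Z_2$. Thus each $\Z_i$ is a TQFT, with $\Z_i(S)=p_iA=A_i$. The
Frobenius structures agree by (b).

(b) The product, the unit and $\mu$ are values of $\Z$ on connected
cobordisms. By definition they are the direct sums of the corresponding
values of $\Z_1$ and $\Z_2$.

(c) In (a), the $L_{p_i}$ are normal idempotents, hence orthogonal
projections. So the sums are orthogonal and $\pi_i=\iota_i^*$. If $M$ is
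connected with nonempty boundary, then $\Z_i(M)=\iota_i^*\Z(M)\iota_i$,
and so $\Z_i(M^*)=\Z_i(M)^*$. A closed connected $M$ is the composite
$M^\circ D$ of two such cobordisms. Hence $\Z_i$ is unitary. In (b), the
inner product on $A$ splits along with the product and $\mu$, and so
does the involution that they determine.
\end{proof}

If $A=0$, then $\Z(M)=\Z(M;1)=0$ for all connected $M$, cylinders
included. We call this the zero theory and count it as the empty sum.

\begin{corollary}
A unitary TQFT is a finite direct sum of unitary TQFT's, each based on
$\CC$ with $\mu(1)>0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main}(c) repeatedly to $A\cong\CC^n$.
\end{proof}

A nonzero TQFT is \emph{indecomposable} if it is not a sum of two
nonzero theories. In the terminology of \cite{Saw95}, it is
\emph{simple} if $\dim A=1$. It is \emph{nilpotent} if
$A=\FF1\oplus\mm$, where $\mm\ne0$ is the ideal of nilpotent elements,
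and the socle $\{x:x\mm=0\}$ is a line on which $\mu$ is nonzero.

\begin{corollary}
A TQFT is a finite direct sum of indecomposable ones, and it is
indecomposable exactly when $A$ is local. If $\FF$ is algebraically
closed, each indecomposable TQFT is simple or nilpotent.
\end{corollary}

\begin{proof}
A finite-dimensional commutative algebra is a finite product of local
algebras \cite[Theorem 8.7]{AM69}, and these split no further. The
factors are orthogonal for $\mu(ab)$, so each is a Frobenius algebra,
and Theorem~\ref{th:main} gives the first sentence. If $A$ is local and
$\FF$ is algebraically closed, the maximal ideal $\mm$ consists of the
nilpotents and has codimension one. By nondegeneracy, the ideal $x\mm$
is zero exactly when $\mu$ vanishes on it. So the socle is the line
$\mm^\perp$. This line cannot also be orthogonal to $1$, so $\mu$ is
nonzero on it.
\end{proof}

\section{Remarks}

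\begin{itemize}
\item The summands in Theorem~\ref{th:main} are unique. If
$\Z=\Z_1\oplus\Z_2$ is any decomposition and $p_i=\Z_i(D)$, then the
definition of the direct sum, applied to $M^\circ$, gives
$\Z(M;p_i)=\iota_i\Z_i(M)\pi_i$ for connected $M$. Taking $M$ to be a
cylinder recovers the spaces, and general $M$ recovers the maps.

\item The construction of the summands uses neither nondegeneracy nor
the $C^*$-structure, which are needed only to state the theorem in its
original form. With the previous remark, this shows that every
decomposition of a unitary theory as an ordinary TQFT is already a
unitary one.

\item The $L_a$ are the only operators that slide. Suppose operators $f$
on the spaces $\Z(\Sigma)$, for connected $\Sigma$, can be moved between
the boundary components of every connected cobordism. Using $T$ we get
$f(x)=f(1x)=f(1)x$. So $A$ plays the role of the center of $\Z$, and
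Theorem~\ref{th:main} is the analogue of splitting a ring by central
idempotents.

\item The assumption $d\ge2$ is implicit in \cite{Saw95} and cannot be
dropped. For $d=1$ the algebra $\Z(S^0)$ is the full matrix algebra of
$\Z(\mathrm{pt})$, which does not split even when $\Z$ does.

\item In two dimensions, \cite{Saw95} combines the corollaries with
Dijkgraaf's correspondence between TQFT's and commutative Frobenius
algebras. That correspondence is a separate result, neither used nor
reproved here.
\end{itemize}

\begin{thebibliography}{Saw95}

\bibitem[Abr96]{Abr96} L.~Abrams, \emph{Two-dimensional topological
quantum field theories and Frobenius algebras}, J. Knot Theory
Ramifications \textbf{5} (1996), 569--587.

\bibitem[AM69]{AM69} M.~F. Atiyah and I.~G. Macdonald,
\emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[Ati88]{Ati88} M.~F. Atiyah, \emph{Topological quantum field
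theories}, Publ. Math. IH\'ES \textbf{68} (1988), 175--186.

\bibitem[Dij89]{Dij89} R.~Dijkgraaf, \emph{A geometrical approach to
two-dimensional conformal field theory}, Ph.D. thesis, Utrecht, 1989.

\bibitem[DJ94]{DJ94} B.~Durhuus and T.~Jonsson, \emph{Classification and
construction of unitary topological field theories in two dimensions},
J. Math. Phys. \textbf{35} (1994), 5306--5313; arXiv:hep-th/9308043.

\bibitem[Hir76]{Hir76} M.~W. Hirsch, \emph{Differential Topology},
Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[Juh18]{Juh18} A.~Juh\'asz, \emph{Defining and classifying TQFTs
via surgery}, Quantum Topol. \textbf{9} (2018), 229--321.

\bibitem[Poi20]{Poi20} L.~Poinsot, \emph{Hilbertian Frobenius algebras},
arXiv:2003.04149.

\bibitem[Reu20]{Reu20} D.~Reutter, \emph{Semisimple $4$-dimensional
topological field theories cannot detect exotic smooth structure},
arXiv:2001.02288.

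\bibitem[RS22]{RS22} D.~Reutter and C.~Schommer-Pries, \emph{Semisimple
field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem[Saw95]{Saw95} S.~Sawin, \emph{Direct sum decompositions and
indecomposable TQFT's}, J. Math. Phys. \textbf{36} (1995), 6673--6680;
arXiv:q-alg/9505026.

\end{thebibliography}

\end{document}
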